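# Radiation and Braking of a Fast Sine-Gordon Soliton in a Periodic Potential of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sine-Gordon soliton of large energy $8\Gamma$ is followed through a smooth periodic medium whose modulation need be neither weak nor slow. We prove that it survives over distances of order $\Gamma^3$ and radiates an energy $S\Gamma^{-4}$ per unit length, with $S$ given in closed form. Its trajectory, including radiation reaction, is obtained with an error much smaller than its width. For a cosine potential of amplitude $\varepsilon$, the coefficient $S$ is exactly a polynomial of degree four in $\varepsilon$.

## 1. Introduction.

This note concerns a fast soliton of the equation

$$\phi_{tt}-\phi_{xx}+m(x)\sin\phi=0, \tag{1}$$

where $m$ is smooth, positive and periodic. Calogeracos [1] treated $m=1+\varepsilon\cos k_0x$ to first order in $\varepsilon$. He obtained a conservative relativistic equation for the position of the soliton, together with the source terms for the radiation. The emission at lowest order in $\varepsilon$ was calculated in [2–4]. Strong modulations have been studied by averaging when they are rapid [5], and by numerically tested collective coordinate models [6]. The rigorous results known to us, such as [7], assume a small perturbation.

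We drop that assumption and expand in the inverse energy, as was done for soliton collisions in [8]. A fast soliton occupies a thin strip of $t-x$. Across this strip $m$ is almost a function of $t+x$ alone, and such a function can be removed by a change of coordinate. This leads to a radiation law and a trajectory that hold to all orders in the strength of the potential, with error bounds. To control the fluctuations we use the modulation method [9] with the conserved quantities of the sine-Gordon equation on light rays, which are those of the modified KdV equation.

## 2. Basics.

Put $u=t-x$, $w=t+x$ and $M=m/4$. Then (1) reads $\phi_{uw}+M\sin\phi=0$, and energy conservation is

$$\partial_w\left[\phi_u^2+2M(1-\cos\phi)\right]+\partial_u\left[\phi_w^2+2M(1-\cos\phi)\right]=0. \tag{2}$$

The $u$ integral of the first bracket is the energy crossing a light ray $w=\text{const}$. The soliton profile $K(y)=4\arctan e^y$ satisfies

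$$K''=\sin K,\qquad K'^2=2(1-\cos K)=4\,\mathrm{sech}^2y,\qquad \int K'^2dy=8.$$

Angle brackets denote the average over $x$. Define

$$\bar m=\frac{\langle m^2\rangle}{\langle m\rangle},\qquad S=\frac{\pi^2}{8}\left\langle m'^2+m(m-\bar m)^2\right\rangle. \tag{3}$$

**Theorem.** *Given $m$ and $C_0$, there are $\sigma,\Gamma_0>0$ with the following property. Let $\phi$ be a smooth solution of (1) in $w\ge0$ that vanishes for $u\le-1$ and carries energy $8\Gamma$ across $w=0$, where $\Gamma\ge\Gamma_0$. Suppose that on this ray*

$$\phi=K(\Gamma u)+r_0(\Gamma u),\qquad \|r_0'\|_{H^1}+\Gamma^{-1}\|r_0\|_{L^2}\le C_0\Gamma^{-2}.$$

*Then each ray $0\le w\le\sigma\Gamma^3$ contains a point $(t_0,X)$, with $u_0=t_0-X$, such that*

$$\phi=K(\Gamma(u-u_0))+O(\Gamma^{-3/2})\qquad\text{for } u\le u_0+1. \tag{4}$$

*The energy $E$ crossing the part $u\le u_0+1$ of the ray is*

$$E=8\Gamma-\frac{SX}{\Gamma^4}+O\left(\Gamma^{-3}+w^{1/2}\Gamma^{-7/2}\right), \tag{5}$$

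*and the arrival time is*

$$t_0=\int_0^X\frac{dx}{\sqrt{1-m(x)/\Gamma^2}}+\frac{\langle m\rangle S}{16\,\Gamma^7}X^2+O(\Gamma^{-2}). \tag{6}$$

*The error constants depend only on $m$ and $C_0$.*

The condition at $u\le-1$ excludes radiation arriving from ahead. Data on $w=0$ determine a global solution by Picard iteration, since the sine is Lipschitz. A bare boosted soliton, with its exponentially small forward tail cut off, satisfies the hypotheses.

For nonconstant $m$ and $X\gg\Gamma$, (5) gives the energy loss with relative error $O(\sqrt{\Gamma/X})$. The first term of (6) describes a particle of mass $8\sqrt{m(x)}$ with constant energy. The second is the radiation reaction. At the end of the range it is of the order of the soliton width $\Gamma^{-1}$.

The small parameter $\delta$ used in the proof is defined by

$$\delta^{-1}=\Gamma-\frac{3\bar m}{8\Gamma}. \tag{7}$$

## 3. The dressed soliton.

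Let $s=\frac12\int_0^xm\,dx$. A bar denotes the average over $s$, in agreement with (3), and $\partial_s^{-1}$ is the antiderivative with zero mean. With $\partial_s$ taken at fixed $u$, equation (1) divided by $m$ is

$$P\phi\equiv\partial_t\partial_s\phi-\tfrac14\partial_s(m\,\partial_s\phi)+\sin\phi=0.$$

Put $z=u-\delta^2s$ and $\eta=z/\delta$. We construct an approximate solution for $|z|\le C/\delta$ that is periodic in $s$ at fixed $z$.

### 3.1 The wake.

In the variables $(z,s)$,

$$P\Psi=(P_0+\delta^2P_1)\Psi-\delta^4M\Psi_{zz}+\sin\Psi-\Psi,$$

where

$$P_0=\partial_z\partial_s+\Lambda,\qquad \Lambda=1-\partial_sM\partial_s,\qquad P_1=-\partial_z^2+\partial_z(\partial_sM+M\partial_s).$$

On periodic functions of zero mean, $P_0\Psi=0$ is the evolution equation $\Psi_z=\mathcal A\Psi$ with $\mathcal A=-\partial_s^{-1}\Lambda$. The inverse $-\Lambda^{-1}\partial_s$ is compact and skew-adjoint for the form

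$$Q[\Psi]=\oint(M\Psi_s^2+\Psi^2)\,ds.$$

Thus every $Q[\mathcal A^k\Psi]$ is conserved. These forms are equivalent to squared Sobolev norms, so smooth data give solutions bounded with all their derivatives.

Take $\Psi=\delta^2\Psi_2+\delta^3\Psi_3+\delta^4\Psi_4$, where

$$P_0\Psi_2=P_0\Psi_3=0,\qquad P_0\Psi_4=-P_1\Psi_2.$$

The means of $\Psi_2$ and $\Psi_3$ vanish, and that of $\Psi_4$ is $-\overline{P_1\Psi_2}$. The zero-mean part $\psi_k(s)$ of $\Psi_k(0,s)$ is chosen below. By Duhamel's formula $\Psi_4=O(1+|z|)$. Hence

$$\Psi=\delta^2\Psi_2+O(\delta^3),\qquad P\Psi=O(\delta^5),$$

and the same estimates hold for derivatives.

### 3.2 The core.

With $H=K/2\pi$, set

$$\Phi=K(\eta)+\sum_{k=2}^4\delta^k\Theta_k(\eta,s)+H(\eta)\Psi(z,s).$$

The $\Theta_k$ will be *localized*: they and their derivatives are bounded by a polynomial times $e^{-|\eta|}$. In the variables $(\eta,s)$, with $D=\partial_s-\delta\partial_\eta$,

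$$P\Phi=\delta^{-1}\partial_\eta D\Phi-\tfrac14D(mD\Phi)+\sin\Phi.$$

The difference $P\Phi-HP\Psi$ is localized. Substitute $z=\delta\eta$ and expand it in $\delta$. The term of order zero vanishes. For $k=1,2,3$ the coefficient of $\delta^k$ is

$$\partial_\eta\partial_s\Theta_{k+1}+H'\partial_s\psi_{k+1}+R_k,$$

where $R_k$ is localized and involves only $\Theta_l,\Psi_l$ with $l\le k$. Provided $\bar R_k=0$, this coefficient vanishes for

$$\psi_{k+1}=-\int_{-\infty}^{\infty}\partial_s^{-1}R_k\,d\eta,\qquad \Theta_{k+1}=-\int_{-\infty}^{\eta}\left(\partial_s^{-1}R_k+H'\psi_{k+1}\right)d\eta.$$

A localized function of $\eta$ alone may be added to $\Theta_{k+1}$. We do so only for $\Theta_2$. Since $R_1=\frac14m_sK'$, we may take

$$\psi_2=-\frac{\pi}{2}(m-\bar m),\qquad \Theta_2=-\frac{\bar m}{8}\,\eta K'. \tag{8}$$

It remains to check that $\bar R_2=\bar R_3=0$. The operator $L=-\partial_\eta^2+\cos K$ satisfies $L(\eta K')=-2K''$. Also $\overline{m\,\partial_s\psi_2}=0$, so $\overline{mD\Phi}=-\delta\bar mK'+O(\delta^3)$ at fixed $\eta$. For any $\Theta_3$ of zero mean,

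$$\overline{P\Phi}=-\bar\Phi_{\eta\eta}+\overline{\sin\Phi}+\frac\delta4\partial_\eta\overline{mD\Phi}=\delta^2\left(L\Theta_2-\frac{\bar m}4K''\right)+O(\delta^4)=O(\delta^4).$$

Both conditions follow. Taylor's formula now gives

$$|P\Phi|\le C\left(\delta^4e^{-|\eta|/2}+\delta^5H(\eta)\right), \tag{9}$$

and likewise for the first derivatives in $\eta$ and $s$.

## 4. The fluctuations.

### 4.1 Comoving variables.

We work in the region

$$0\le w\le\sigma\Gamma^3,\qquad -1\le u\le u_*\equiv\sigma\delta^{-1}\max m.$$

For a function $\alpha(w)$ with $|\alpha|\le\frac14$, put $\Phi^\alpha(t,x)=\Phi(t-\alpha(w),x)$. Its centre on a ray is given by $u_0=\alpha+\delta^2s(X)$ and $X=(w-u_0)/2$. For small $\delta$ it satisfies $u_0\le u_*/2$.

We cut $\Phi^\alpha$ off smoothly in $-1\le u\le-\frac12$. This cutoff and the tails of $K$ at the ends of a ray produce errors $O(e^{-c/\delta})$, which we omit.

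Write $m_0=m(X)$ and $M_0=m_0/4$, and introduce

$$U=\frac u\delta,\quad Y=\frac{u_0}\delta,\quad y=U-Y,\quad d\tau=\delta M_0\,dw,\quad \Omega=\frac M{M_0},\quad \mu=\frac{\dot\alpha}\delta.$$

Here $\tau=0$ at $w=0$, a dot means $d/d\tau$, and $\partial_\tau$ is taken at fixed $U$. From now on $K=K(y)$. Differentiation gives

$$\phi_{U\tau}+\Omega\sin\phi=0,\qquad \delta\,\partial_t=\partial_U+\delta^2M_0\partial_\tau,$$

$$\Omega_U=-\delta^2M_\tau,\qquad \dot Y=\frac{1+\mu}{1+\delta^2M_0}. \tag{10}$$

Moreover $\Omega=1$ at $y=0$, and $\partial_U^k\Omega=O(\delta^k)$.

Both $U$ and $\tau$ range over intervals of length $O(T)$, where $T=\sigma\delta^{-2}$. Norms $\|\cdot\|$ and scalar products $(\cdot,\cdot)$ refer to $L^2(dU)$ on a ray. Double integrals are taken with $dU\,d\tau$.

On a ray $\eta=y+\delta(s(X)-s(x))$. By Section 3, the function $\varphi=\Phi^\alpha-K$ obeys

$$|\varphi|+\|\varphi_U\|_{H^1}+\delta\|\varphi\|+\|\delta^2\Phi_{ut}-K''\|_{H^1}\le C\delta^2,\qquad \|P\Phi\|_{H^1}\le C\delta^4. \tag{11}$$

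Here and below $P\Phi$ and $\Phi_{ut}$ are evaluated at the shifted point. We also have the expansion

$$\varphi=\delta^2\left[\left(M_0-\frac{\bar m}8\right)yK'-\frac{m_0-\bar m}4K\right]+O\left(\delta^3(1+y^2)\right), \tag{12}$$

which may be differentiated in $y$.

### 4.2 The subsidiary condition.

Put $r=\phi-\Phi^\alpha$ and $q=r_U$. We fix the position of the soliton by requiring

$$(q,K'')=0. \tag{13}$$

The $\alpha$ derivative of the left side is close to $\delta^{-1}\|K''\|^2$ while $\|q\|$ is small. Thus (13) determines a smooth $\alpha$, with $\alpha(0)=O(\delta^3)$. The fluctuation satisfies

$$q_\tau+\Omega r\cos K=\mu K''+f, \tag{14}$$

$$f=-\Omega P\Phi+\mu(\delta^2\Phi_{ut}-K'')-\Omega\left[\sin(\Phi^\alpha+r)-\sin\Phi^\alpha-r\cos K\right].$$

Define $N^2=\|q\|_{H^1}^2+\delta^2\|r\|^2$ and $n=\|r\|_{H^2}$. For $0\le\tau\le\tau_1$, let

$$\mathcal N^2=\sup_\tau N^2+\int(r^2+\delta^2r_\tau^2)\Big|_{u=u_*}d\tau+\frac1T\iint(r^2+\delta^2r_\tau^2).$$

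The hypothesis and (11) give $N(0)\le C\delta^2$. We argue by continuity, assuming

$$\mathcal N\le A\delta^2 \tag{15}$$

and improving this bound in Section 6.

Constants $C$ are independent of $A$, $\sigma\le1$ and $\delta$. Constants $C_A$ and symbols $O_A$ may depend on $A$. The parameter $\delta\le\sigma$ is chosen last. We call a term *negligible* if it is bounded by $C_A\sqrt\sigma\,\delta^4$.

Since $r$ vanishes at $u=-1$, we have $\|r\|_\infty^2\le2\|r\|\|q\|$. Therefore

$$\|r\|_\infty\le C_A\delta^{3/2},\qquad n\le C_A\delta,\qquad \int n^2d\tau\le CT\mathcal N^2. \tag{16}$$

In particular $\delta^2\int n^2d\tau$ is negligible. By (11),

$$\|f\|_{H^1}\le C\left[\delta^4+\delta^2|\mu|+(\delta^2+\|r\|_\infty)n\right].$$

Differentiating (13) gives $\mu\|K''\|^2=(\Omega r\cos K-f,K'')+\dot Y(q,K''')$. Together with (14), this implies

$$|\mu|+\|q_\tau\|\le C(n+\delta^4). \tag{17}$$

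Using $\|r\|_\infty\le Cn$ for the first bound and (16) for the second, we find

$$\int\|f\|_{H^1}d\tau\le C_A\sigma\delta^2,\qquad \iint f^2\le C_A\delta^5. \tag{18}$$

Also $\alpha=\alpha(0)+\delta\int\mu\,d\tau=O_A(\delta)$, so the restriction on $\alpha$ is maintained.

## 5. The radiated energy.

By (2), the energy leaving through $u=u_*$ is

$$W(w)=\int_0^w\left[\phi_w^2+2M(1-\cos\phi)\right]_{u=u_*}dw.$$

On this line $\phi-2\pi$ is the shifted wake plus $r$. The wake alone contributes $\delta^4(Q[\Psi_2]+O_A(\delta))$ per period, because $z$ changes by only $O_A(\delta^2)$ in a period. Since $Q$ is conserved, (8) gives

$$Q[\Psi_2]=\frac{\pi^2}4\oint\left[Mm_s^2+(m-\bar m)^2\right]ds=\frac{\pi^2}8\oint\left[m'^2+m(m-\bar m)^2\right]dx.$$

This is the origin of (3). By (15), $\int(r_w^2+r^2)\,dw\le C_A\delta^3$ on the same line. The Cauchy–Schwarz inequality then yields

$$W=\tfrac12S\delta^4w+O_A\left(\delta^3+\delta^{7/2}w^{1/2}\right). \tag{19}$$

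The initial energy beyond $u_*$ is $O(\delta^3)$. By (11) and (15), the energy on $u_0+1\le u\le u_*$ is $O_A(\delta^3)$. Hence

$$E=8\Gamma-W+O_A(\delta^3). \tag{20}$$

We next compute the energy on $u\le u_*$ directly. It equals

$$\delta^{-1}\|\phi_U\|^2+\delta\int2M(1-\cos\phi)\,dU.$$

For $\Phi^\alpha$, equations (11) and (12) give the two terms as $8/\delta+(3\bar m-2m_0)\delta$ and $2m_0\delta$, up to $O(\delta^2)$. By (7) their sum is $8\Gamma+O(\delta^2)$.

By (11), (15) and (16), adding $r$ changes this sum by $2\delta^{-1}(q,K')+O_A(\delta^2)$. Comparison with (19) gives

$$2(q,K')=-\tfrac12S\delta^5w+O_A(\delta^3). \tag{21}$$

Since $w\le\sigma\Gamma^3$, the quantity $(q,K')^2$ is negligible.

## 6. Stability of the soliton.

### 6.1 An almost conserved quantity.

Set $J=q^2\cos K-2K'K''qr+r^2$. The equations for $K$ imply

$$2q_U(r\cos K)_U+(2-3K'^2)qr\cos K=J_U+3K'K''q^2,$$

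$$2q_UK'''+(2-3K'^2)qK''=2(qK''')_U.$$

Multiply (14) by $(2-3K'^2)q+2\delta^2M_0r_\tau$, and add $2q_U$ times its $U$ derivative. These identities and (10) give

$$e_\tau+j_U=\Omega_U\left[3q^2\cos K-4K'K''qr+(1-\cos K)r^2\right]+3(1-\Omega)K'K''q^2+Z, \tag{22}$$

where

$$\begin{aligned}
e={}&q_U^2+\left(1-\tfrac32K'^2\right)q^2+\delta^2Mr^2\cos K,\\
j={}&\Omega J+2\Omega_Uqr\cos K+\delta^2M_0(r_\tau^2-2\mu r_\tau K')-2\mu qK''',\\
Z={}&2\Omega_{UU}qr\cos K+K'K''\left[3(\dot Y-1)q^2+\delta^2M\dot Yr^2\right]-2\delta^2M_0\mu K'q_\tau\\
&+2q_Uf_U+(2-3K'^2)qf+2\delta^2M_0r_\tau f.
\end{aligned}$$

We integrate (22) against a weight $p$, equal to either $1$ or $1-u/(2u_*)$. We claim that the right side contributes a negligible amount.

Each term of $Z$ is bounded after integration by a constant times one of

$$\delta^2\!\int(n+\delta^4)^2d\tau,\qquad \mathcal N^2\!\int|\mu|\,d\tau,\qquad \mathcal N\!\int\|f\|_{H^1}d\tau,\qquad \delta\sqrt T\,\mathcal N\Big(\iint f^2\Big)^{1/2}.$$

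All four are negligible by (15)–(18).

In the remaining terms use $1-\Omega=-y\Omega_U+O(\delta^2y^2)$, and integrate the $qr$ term by parts in $U$. Up to negligible terms we are left with

$$\iint p\,\Omega_U\left[(3+b_1)q^2+b_0r^2\right], \tag{23}$$

where $b_0=1-\cos K+2(K'K'')'$ and $b_1=3(\cos K-1)-3yK'K''$. These functions and their derivatives are $O(e^{-|y|})$.

The factor $\Omega_U$ is only $O(\delta)$, but it oscillates rapidly in $\tau$. Write it as $-\delta^2M_\tau$ and integrate by parts in $\tau$. By (17), the $q^2$ part of (23) is then negligible. The $r^2$ part needs a further argument, because (17) controls only the $U$ derivative of $r_\tau$.

### 6.2 Waves ahead of the soliton.

For $w\ge3$ and $y\le2$, integrate $r$ in time at fixed $x$:

$$v(u,w)=\delta^{-1}\int_0^{u+1}r(u-\lambda,w-\lambda)\,d\lambda.$$

Write (14) as $r_{U\tau}+\Omega r=F$, that is, $4r_{uw}+mr=m_0F$. The operator on the left commutes with $\partial_t$. Hence

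$$r=v_U+\delta^2M_0v_\tau,\qquad v_{U\tau}+\Omega v=G\equiv\frac1{\delta m_0}\int_0^{u+1}(m_0F)(u-\lambda,w-\lambda)\,d\lambda. \tag{24}$$

For $y\le2$, the exponential decay of $\Phi$ and (9) give

$$|F|\le Ce^{-|y|/3}(|r|+|\mu|+\delta^4)+C|r|^3.$$

Along the path in (24), $y$ decreases by at least $\lambda/(2\delta)$. By Minkowski's inequality, the first part of $F$ therefore contributes at most $C\sqrt T(\mathcal N+\delta^4)$ to the space-time $L^2$ norm of $G$. The path has length $O(\delta^{-1})$, so the cubic part contributes at most $C\delta^{-2}\sup|r|^2\sqrt T\,\mathcal N$. Thus

$$\iint G^2\le C_AT\delta^4.$$

Choose a smooth nonincreasing $\chi(y)$ that equals $1$ for $y\le-2$, vanishes for $y\ge2$, and has $\chi'\le-\frac14$ on $[-1,1]$. Multiplying the equation for $v$ by $2\chi r$ gives the flux identity

$$\frac d{d\tau}\int\chi(v_U^2+\delta^2Mv^2)+\int|\chi'|(\Omega v^2+\delta^2M_0v_\tau^2)=\dot Y\int|\chi'|(v_U^2+\delta^2Mv^2)+2\int\chi rG.$$

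At $w=3$ the path has length at most $2$, so the first integral is initially at most $C\delta^{-2}\mathcal N^2$. On the right use $v_U^2\le2r^2+C\delta^4v_\tau^2$, and absorb the small multiples of $v^2$ and $\delta^2v_\tau^2$ on the left. Integration in $\tau$ yields

$$\iint_{|y|\le1}(v^2+\delta^2v_\tau^2)\le C_A\delta^2. \tag{25}$$

Let $\zeta(y)$ be smooth, of unit integral, and supported in $[-1,1]$. Define

$$\beta(\tau)=(r-v_U,\zeta)=\delta^2M_0(v_\tau,\zeta),\qquad \rho=r-\beta.$$

Then

$$\rho_\tau=r_\tau-(r_\tau,\zeta)+(G-\Omega v,\zeta)+\delta^2M_0\dot Y(v_\tau,\zeta').$$

The first two terms together are bounded by $C(1+|y|)^{1/2}\|q_\tau\|$. From (16), (17) and (25),

$$\int\beta^2d\tau\le C_A\delta^4,\qquad \iint e^{-|y|}\rho^2\le C_A\sigma\delta^2,\qquad \iint e^{-|y|}\rho_\tau^2\le C_A\delta^2. \tag{26}$$

We return to the $r^2$ part of (23). On any $\tau$ interval of length at most $3$ it is bounded by

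$$C\delta\int\|r\|_\infty^2d\tau\le C\delta\sqrt T\,\mathcal N^2,$$

which is negligible. We may therefore discard a short interval at each end. By (26), the new endpoints can be chosen with $\tau\ge1$, hence $w\ge3$, and with $\int e^{-|y|}\rho^2dU\le C_A\sigma\delta^2$.

Between these endpoints, replacing $r$ by $\rho$ makes a negligible error by (26). Integration by parts then gives

$$\iint p\,\Omega_Ub_0\rho^2=-\delta^2\left[\int pMb_0\rho^2dU\right]+\delta^2\iint pM\left(2b_0\rho\rho_\tau-\dot Yb_0'\rho^2\right).$$

This is negligible by (26), and the claim of Section 6.1 is proved.

### 6.3 Closing the estimate.

The operator $\mathcal H=-\partial_y^2+1-6\,\mathrm{sech}^2y$ has one negative eigenvalue, and its kernel is spanned by $K''$. Moreover $\mathcal H(yK')'=-2K'$ and $((yK')',K')=4>0$. Weinstein's positivity result [9] therefore gives, on the line,

$$(\mathcal Hq,q)\ge c\|q\|_{H^1}^2-C(q,K')^2-C(q,K'')^2.$$

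A partition of unity on the scale $|y|\sim\delta^{-1}$ transfers this bound to our finite rays. Also $\delta^2\int M(1-\cos K)r^2\le C\delta N^2$. With (13), we obtain

$$cN^2-C(q,K')^2\le\int e\,dU\le CN^2.$$

At $u=-1$ the flux $j$ vanishes. At $u=u_*$ it is at least $c(r^2+\delta^2r_\tau^2)$. Taking $p=1$ and using (21), we bound the first two terms of $\mathcal N^2$ by $C\delta^4$ plus negligible terms.

For the second weight, $-p_U$ is a positive constant times $1/T$. Everywhere in the region,

$$j\ge c(r^2+\delta^2r_\tau^2)-Cq^2-Ce^{-|y|}(|\mu q|+\delta^2\mu^2).$$

By (16) and (17), the last term of $\mathcal N^2$ is thus at most $C\sup N^2+C\mathcal N\sup N$ plus negligible terms. Young's inequality gives

$$\mathcal N^2\le\left(C_1+C_A\sqrt\sigma\right)\delta^4,$$

where $C_1$ is independent of $A$ and $\sigma$, and may be taken so that $N(0)^2\le C_1\delta^4$.

Choose $A^2=4C_1$, then $\sigma$ so that $C_A\sqrt\sigma\le C_1$, and finally $\delta$ small. This strictly improves (15), which consequently holds throughout the region.

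Statement (4) now follows from (11) and (16). Statement (5) follows from (19), (20) and $X=w/2+O(\delta+\delta^2w)$.

## 7. Determination of the trajectory.

Pair (14) with $yK'$. Since $L(yK')=-2K''$ and $(K'',yK')=-4$,

$$\frac d{d\tau}(q,yK')=-2(q,K')-4\mu+O\left(\delta n+\|f\|+|\mu|N\right).$$

The error integrates to $O(\delta)$ by (15)–(18), and $(q,yK')=O(\delta^2)$. Substitution of (21) gives

$$4\int\mu\,d\tau=\tfrac12S\delta^5\int w\,d\tau+O(\delta).$$

By the definition of $\tau$,

$$\int w\,d\tau=\delta\int wM_0\,dw=\delta\left[\tfrac12\langle m\rangle X^2+O(1+w+\delta^2w^2)\right].$$

It follows that

$$\alpha=\frac{\langle m\rangle S}{16}\,\delta^7X^2+O(\delta^2).$$

The arrival time is $t_0=X+\delta^2s(X)+\alpha$. By (7),

$$\delta^2=\Gamma^{-2}+\tfrac34\bar m\,\Gamma^{-4}+O(\Gamma^{-6}).$$

Since $\frac38\int_0^Xm^2dx=\frac34\bar m\,s(X)+O(1)$, the sum $X+\delta^2s(X)$ equals the integral in (6) up to $O(\Gamma^{-3})$. This proves (6) and completes the proof of the theorem. ∎

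## 8. Conclusion.

For the potential of [1], $m=1+\varepsilon\cos k_0x$, formula (3) becomes

$$S=\frac{\pi^2\varepsilon^2}{16}\left(1+k_0^2-\frac{\varepsilon^2}2\right),\qquad |\varepsilon|<1.$$

At leading order in $1/\Gamma$, the perturbation series for the energy loss thus terminates at $\varepsilon^4$. For general $m$, $S$ vanishes only when $m$ is constant, so every nonconstant smooth periodic medium brakes a sufficiently fast soliton.

First-order theory provides a check (compare [4]). For a soliton with Lorentz factor $\gamma$, it gives outgoing waves in the rest frame with amplitudes

$$\frac{\pi\varepsilon k_0^2}{2\omega\kappa}\,\mathrm{sech}\frac{\pi(k_0\gamma\mp\kappa)}2,\qquad \omega=k_0\sqrt{\gamma^2-1},\qquad \kappa=\sqrt{\omega^2-1}.$$

As $\gamma\to\infty$, the larger amplitude behaves as $\pi\varepsilon/(2\gamma^2)$, in agreement with (8).

Within the range proved here the soliton loses only a fraction $O(\Gamma^{-2})$ of its energy. If the rate in (5) persisted, the energy would obey $\Gamma(X)^5\simeq\Gamma(0)^5-\frac58SX$ over distances of order $\Gamma^5$. We have not proved this extrapolation.
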